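\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle f\rangle_{#1}}

\begin{document}

\title[Lorentz BMO spaces and smooth weights]{Lorentz BMO spaces for nondoubling measures and smooth Euclidean weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all possible coincidences among the Lorentz type spaces $BMO^{p,q}$, $0<p<\infty$, $0<q\leq\infty$, of a metric measure space. The case $p=q\geq1$ is a theorem of Kosz. We show that each possibility occurs in $\R^d$, for every $d\geq2$, with Euclidean balls and a smooth weight $w\geq1$. In fact, such weights reproduce the behavior of an arbitrary metric measure space for all rearrangement invariant spaces containing $\exp L$ at once. We also identify the optimal John--Nirenberg inequalities which they can satisfy.
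\end{abstract}

\maketitle

\section{Introduction}

For Lebesgue measure on $\R^d$ it hardly matters which norm is used to measure oscillation in the definition of $BMO$. By the theorems of John and Nirenberg \cite{JN} and of John and Str\"omberg \cite{J,S}, all $L^p$ averages with $0<p<\infty$, and even exponential averages, lead to the same space. Much more general norms have been treated by Lerner, Lorist and Ombrosi \cite{LLO}; see also \cite{CPR,HS}.

For nondoubling measures the shape of the averaging sets becomes important. Mateu, Mattila, Nicolau and Orobitg \cite{MMNO} proved the John--Nirenberg inequality over cubes for all Radon measures on $\R^d$ which vanish on hyperplanes orthogonal to the coordinate axes, and Lerner \cite{L} extended the John--Str\"omberg theorem over cubes to all weights. For balls, however, \cite{MMNO} contains an example of a $BMO$ function which lies in no space $BMO^p$ with $p>1$. Sufficient conditions for the John--Nirenberg inequality over general families of sets can be found in \cite{DGL}.

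The work closest to ours is that of Kosz \cite{K} (see also \cite[Chapter 5]{K2}). He proved that in any metric measure space the spaces $BMO^p$, $p\geq1$, agree up to a critical exponent and are pairwise distinct beyond it. He also showed that every critical exponent occurs, with either behavior at the endpoint. His examples are countable sets with specially designed metrics.

We strengthen both halves of this theorem. First, we classify the coincidences in the whole Lorentz scale $BMO^{p,q}$, $0<p<\infty$, $0<q\leq\infty$. One exponent no longer suffices: the answer involves an arbitrary monotone function and a topological condition along its graph. Second, we show that no special metric is needed. Every case, and in particular every case of Kosz's theorem, is realized by Euclidean balls and a smooth weight bounded from below, in each dimension $d\geq2$. The construction is not tied to the Lorentz scale, and it shows that smooth Euclidean weights are universal for questions of this type.

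\section{Main result}

By a metric measure space $\X=(X,\rho,\mu)$ we mean a metric space with a Borel measure such that $0<\mu(B)<\infty$ for all open balls $B$. We put $\mu_B=\mu(B)^{-1}\mu|_B$. A \emph{smooth weight} is a function $w\in C^\infty(\R^d)$ with $w\geq1$, and $\R^d_w$ denotes $\R^d$ with the Euclidean metric and the measure $w\,dx$. Functions are real-valued; the complex case follows by taking real and imaginary parts.

An \emph{r.i.\ space} $F$ is given by a quasi-norm on measurable functions on $(0,1)$ which depends only on the distribution of $|h|$, is monotone in $|h|$, satisfies $0<\|1\|_F<\infty$, and has the Fatou property: $0\leq h_k\uparrow h$ implies $\|h_k\|_F\uparrow\|h\|_F$. We call $F$ \emph{admissible} if it contains the function $\log(e/t)$, that is, if $\exp L\subset F$. For a probability measure $\pi$ we write $\|h\|_{F(\pi)}=\|h^*\|_F$, where $h^*$ is the nonincreasing rearrangement of $|h|$ with respect to $\pi$. The space $BMO_F(\X)$ consists of the measurable functions $f$, taken modulo constants, for which
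\[
\|f\|_{*,F}=\sup_B\,\inf_{c\in\R}\|f-c\|_{F(\mu_B)}<\infty .
\]
The Lorentz spaces $L^{p,q}$, $0<p<\infty$, $0<q\leq\infty$, given by
\[
\|h\|_{p,q}=\Big(\int_0^1\big(t^{1/p}h^*(t)\big)^q\,\frac{dt}{t}\Big)^{1/q},\qquad \|h\|_{p,\infty}=\sup_{0<t<1}t^{1/p}h^*(t),
\]
are admissible. For them we write $BMO^{p,q}(\X)$ and $\|f\|_{*,p,q}$, and we drop $q$ if $q=p$. For $p\geq1$ the space $BMO^p(\X)$ is the one studied in \cite{K}. The usual embeddings give
\begin{equation}\label{order}
BMO^{p_2,q_2}(\X)\subset BMO^{p_1,q_1}(\X)\quad\text{if } p_1<p_2, \text{ or if } p_1=p_2 \text{ and } q_1\geq q_2 .
\end{equation}

We represent $(p,q)$ by the point $(p,p/q)$ of $\Omega=(0,\infty)\times[0,\infty)$. A set $D\subset\Omega$ is a \emph{lower set} if together with $(p,r)$ it contains all $(p',r')\in\Omega$ with $p'\leq p$ and $r'\leq r$. A \emph{pattern} is a pair $(I,D)$ such that, for some $p_0\in[0,\infty]$,
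\begin{itemize}
\item $I\subset(0,\infty)$ is the possibly empty interval $(0,p_0)$ or $(0,p_0]$,
\item $D\subset\Omega$ is a lower set of type $F_\sigma$ which contains all $(p,r)$ with $r=0$ or $p<p_0$.
\end{itemize}

\begin{theorem}\label{T1}
For every metric measure space $\X$ there is a pattern $(I,D)$ with the following property. If $(p_1,q_1)\neq(p_2,q_2)$, then $BMO^{p_1,q_1}(\X)=BMO^{p_2,q_2}(\X)$ if and only if both of these conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $(p_1,p_1/q_1)\in D$ and $(p_2,p_2/q_2)\in D$,
\item $p_1=p_2$, or $p_1,p_2\in I$.
\end{enumerate}
Conversely, for every pattern and every $d\geq2$ there is a smooth weight $w$ such that $\R^d_w$ has this pattern.
\end{theorem}

In particular, distinct exponents $p_1,p_2\in(0,\infty)$ give the same space $BMO^p(\X)$ exactly when both lie in $\{p\in I\colon(p,1)\in D\}$. This set is $(0,p_0)$ or $(0,p_0]$, and each such interval occurs for a smooth weight. For $p\geq1$ we recover the theorem of \cite{K}, now with Euclidean examples. Off the diagonal there is much more freedom. For instance, given any nonincreasing $\psi\colon(0,\infty)\to[0,\infty]$, there is a smooth weight for which $BMO^{p,q}=BMO^{p,\infty}$ holds with $q<\infty$ if and only if $p/q<\psi(p)$.

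The method behind the second part of Theorem \ref{T1} also gives the following.

\begin{theorem}\label{T2}
Let $d\geq2$. For every metric measure space $\X$ there is a smooth weight $w$ such that, for all admissible $F$ and $G$,
\[
BMO_F(\X)\subset BMO_G(\X)\iff BMO_F(\R^d_w)\subset BMO_G(\R^d_w).
\]
\end{theorem}

The assumption $d\geq2$ is necessary in both theorems. On the line, the substitution $x\mapsto\int_0^xw$ preserves intervals and turns $w\,dx$ into Lebesgue measure, so all the spaces $BMO^{p,q}$ coincide. By \cite{L,MMNO} they also coincide in any dimension if balls are replaced by cubes.

In Section 3 we reduce Theorem \ref{T1} to three statements, which are proved in Sections 4--6. Section 7 contains the proof of Theorem \ref{T2} and an application to the John--Nirenberg inequality.

\section{Proof of Theorem 1}

For a metric measure space $\X$ put
\begin{align*}
I(\X)&=\{p>0\colon BMO^{p',\infty}(\X)=BMO^{p,\infty}(\X)\text{ for all }0<p'<p\},\\
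D(\X)&=\{(p,r)\in\Omega\colon BMO^{p,p/r}(\X)=BMO^{p,\infty}(\X)\},
\end{align*}
where $p/0=\infty$. The first ingredient lists the restrictions valid in every space.

\begin{lemma}\label{L1}
Let $\X$ be a metric measure space.
\begin{enumerate}[label=(\roman*)]
\item If $BMO^{p_1,q_1}(\X)=BMO^{p_2,q_2}(\X)$ and $p_1<p_2$, then this space equals $BMO^{p_2,\infty}(\X)$ and every $BMO^{p,q}(\X)$ with $p<p_2$.
\item If $BMO^{p,q_1}(\X)=BMO^{p,q_2}(\X)$ and $q_1<q_2$, then this space equals $BMO^{p,\infty}(\X)$.
\item $D(\X)$ is a lower set of type $F_\sigma$.
\end{enumerate}
\end{lemma}

The examples are built in two stages, the first of which involves no metric. A \emph{test space} is a finite set $Y$ together with finitely many probability measures $\pi_1,\dots,\pi_N$ on it, $N\geq1$. For $u\colon Y\to\R$ let
\[
\|u\|_{Y,F}=\max_i\,\inf_{c\in\R}\|u-c\|_{F(\pi_i)} .
\]
We say that $F$ \emph{controls} $G$ on a family $\Y$ of test spaces if $\|u\|_{Y,G}\leq C\|u\|_{Y,F}$ with $C$ independent of $Y\in\Y$ and $u$. Countable families are assumed to be nonempty and may be finite.

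\begin{proposition}\label{P1}
For every pattern $(I,D)$ there is a countable family $\Y$ of test spaces such that
\begin{enumerate}[label=(\roman*)]
\item for $p'<p$, the space $L^{p',\infty}$ controls $L^{p,\infty}$ on $\Y$ if and only if $p\in I$,
\item $L^{p,\infty}$ controls $L^{p,q}$ on $\Y$ if and only if $(p,p/q)\in D$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P2}
Let $d\geq2$ and let $\Y$ be a countable family of test spaces. There is a smooth weight $w$ such that, for all admissible $F$ and $G$, we have $BMO_F(\R^d_w)\subset BMO_G(\R^d_w)$ if and only if $F$ controls $G$ on $\Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
If $p\in I(\X)$, then $(0,p]\subset I(\X)$. Hence $I(\X)$ is $(0,p_0)$ or $(0,p_0]$ for some $p_0\in[0,\infty]$. By Lemma \ref{L1}(i), $D(\X)$ contains all $(p,r)$ with $p<p_0$. Together with Lemma \ref{L1}(iii), this shows that $(I(\X),D(\X))$ is a pattern. Conditions (a) and (b) imply
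\[
BMO^{p_1,q_1}(\X)=BMO^{p_1,\infty}(\X)=BMO^{p_2,\infty}(\X)=BMO^{p_2,q_2}(\X).
\]
They are necessary by Lemma \ref{L1}(i) if $p_1\neq p_2$, and by Lemma \ref{L1}(ii) if $p_1=p_2$.

Conversely, given a pattern $(I,D)$, apply Proposition \ref{P2} to the family from Proposition \ref{P1}. In view of \eqref{order}, the resulting weight satisfies $I(\R^d_w)=I$ and $D(\R^d_w)=D$.
\end{proof}

\section{Proof of Lemma 1}

We begin with three standard properties of an r.i.\ space $F$. From now on the constants in $\lesssim$, $\approx$ and $O(1)$ depend only on the dimension and on the r.i.\ spaces or exponents involved.
\begin{enumerate}[label=(F\arabic*)]
\item If $\pi(|h|>\lambda)\leq A\,\pi'(|g|>\lambda)$ for all $\lambda>0$, then $\|h\|_{F(\pi)}\leq C_{A,F}\|g\|_{F(\pi')}$.
\item There is $p\in(0,1]$ such that $\|h\|_{L^p(\pi)}\lesssim\|h\|_{F(\pi)}$.
\item If $m$ is a median of $f$ with respect to $\pi$, then for every $c\in\R$ we have $|m-c|+\|f-m\|_{F(\pi)}\lesssim\|f-c\|_{F(\pi)}$.
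\end{enumerate}
In (F1) we may take $A\in\N$. Then $h^*(t)\leq g^*(t/A)$, and the right-hand side is equimeasurable with a sum of $A$ disjointly supported translates of $g^*\chi_{(0,1/A)}$. Iterating (F1) gives $\|\chi_{(0,2^{-k})}\|_F\geq C^{-k}\|1\|_F$. Hence $h^*(2^{-k})\lesssim C^k\|h\|_F$, which yields (F2). Finally, (F3) holds because $|f-c|\geq|m-c|$ on a set of measure at least $1/2$.

\begin{lemma}\label{L2}
For r.i.\ spaces $F$ and $G$, the inclusion $BMO_F(\X)\subset BMO_G(\X)$ holds if and only if $\|f\|_{*,G}\leq C\|f\|_{*,F}$ for some $C$ and all $f$. It suffices to have such an inequality for functions with finitely many values.
\end{lemma}

\begin{proof}
We first check that $BMO_F(\X)$ is complete (for $F=L^p$, $p\geq1$, see \cite{DGL}). Let $(f_k)$ be a Cauchy sequence and fix a ball $B_0$. Passing to a subsequence and adding constants, we may assume that $g_k=f_{k+1}-f_k$ has median $0$ on $B_0$ and that $\|g_k\|_{*,F}\leq2^{-k}$. By (F1)--(F3) we have $\|g_k\|_{L^p(\mu_B)}\leq C_B2^{-k}$ for every ball $B\supset B_0$. Thus $f_k$ converges almost everywhere to some $f$, and the Fatou property gives $\|f-f_k\|_{*,F}\leq\liminf_j\|f_j-f_k\|_{*,F}\to0$. By (F2), both $BMO_F(\X)$ and $BMO_G(\X)$ embed continuously in $BMO^p(\X)$ for small $p$. The first claim therefore follows from the closed graph theorem for quasi-Banach spaces \cite{KPR}.

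An inequality for functions with finitely many values extends to bounded functions by uniform approximation. For general $f$ let $f_k=\max(-k,\min(f,k))$, so that $\|f_k\|_{*,F}\leq\|f\|_{*,F}$. If $m$ is a median of $f$ on a ball, then it is a median of $f_k$ for $k>|m|$, and $|f_k-m|\uparrow|f-m|$. It remains to use (F3) and the Fatou property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
The first two parts follow the familiar self-improvement argument for reverse H\"older inequalities.

(i) Choose $p_1<a<b<p_2$. By \eqref{order}, the given space equals $BMO^a(\X)$, $BMO^b(\X)$ and $BMO^{p_2,\infty}(\X)$. Let $0<\varepsilon<a$ and let $f$ be bounded. On each ball apply H\"older's inequality to $f$ minus its median. By Lemma \ref{L2} and (F3), for some $\theta\in(0,1)$,
\[
\|f\|_{*,b}\leq C\|f\|_{*,a}\leq C'\|f\|_{*,\varepsilon}^{\theta}\|f\|_{*,b}^{1-\theta}.
\]
Since $\|f\|_{*,b}<\infty$, we get $\|f\|_{*,b}\leq C''\|f\|_{*,\varepsilon}$. Thus $BMO^\varepsilon(\X)=BMO^b(\X)$ for all small $\varepsilon$, and \eqref{order} finishes the proof.

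(ii) For $q_2<\infty$ argue in the same way, using $\|h\|_{p,q_2}\leq\|h\|_{p,q_1}^{q_1/q_2}\|h\|_{p,\infty}^{1-q_1/q_2}$.

(iii) By \eqref{order}, $D(\X)$ is stable under decreasing $r$. To decrease $p$ we use the power substitution from \cite[Lemma 1]{K}. Suppose that $BMO^{\alpha p,\alpha q}(\X)=BMO^{\alpha p,\infty}(\X)$ for some $\alpha>1$. Given $f$, a ball $B$ and a median $m$ of $f$ on $B$, put $g=\operatorname{sgn}(f-m)|f-m|^{1/\alpha}$. The function $t\mapsto\operatorname{sgn}(t)|t|^{1/\alpha}$ is H\"older continuous with exponent $1/\alpha$ and constant $2$, so $\|g\|_{*,\alpha p,\infty}\leq2\|f\|_{*,p,\infty}^{1/\alpha}$. Since $0$ is a median of $g$ on $B$,
\[
\|f-m\|_{L^{p,q}(\mu_B)}^{1/\alpha}=\|g\|_{L^{\alpha p,\alpha q}(\mu_B)}\lesssim\|g\|_{*,\alpha p,\alpha q}\leq C\|f\|_{*,p,\infty}^{1/\alpha}.
\]
Hence $BMO^{p,q}(\X)=BMO^{p,\infty}(\X)$, and $D(\X)$ is a lower set.

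Finally, fix $M>0$. If $(p',q')\to(p,q)\in(0,\infty)^2$, then by dominated convergence
\[
\int_0^1\sup_{0\leq v\leq M}\big|t^{q'/p'-1}v^{q'}-t^{q/p-1}v^q\big|\,dt\to0 .
\]
So the functions $(p,q)\mapsto\|h\|_{p,q}$, $|h|\leq M$, are equicontinuous at each point of $(0,\infty)^2$. The same holds for $p\mapsto\|h\|_{p,\infty}$, because $t^{1/p'}\to t^{1/p}$ uniformly on $(0,1)$. For bounded $f$ only constants $|c|\leq\|f\|_\infty$ matter in the definition of the oscillation. Therefore $\|f\|_{*,p,p/r}$ and $\|f\|_{*,p,\infty}$ are continuous in $(p,r)\in(0,\infty)^2$, and the sets
\[
\{(p,r)\in(0,\infty)^2\colon\|f\|_{*,p,p/r}\leq k\|f\|_{*,p,\infty}\text{ for all bounded }f\},\qquad k\in\N,
\]
are closed in $(0,\infty)^2$. By Lemma \ref{L2}, $D(\X)$ is the union of these sets and the half-line $r=0$.
\end{proof}

\section{Test spaces}

In this section we prove Proposition \ref{P1}. If $p_0=\infty$, a single one-point space will do, so let $p_0<\infty$. We write $\|u\|_{Y,p,q}$ for $\|u\|_{Y,L^{p,q}}$.

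An \emph{edge} of weight $\varepsilon\in(0,1/2]$ from $x$ to $y$ is the measure with mass $1-\varepsilon$ at $x$ and mass $\varepsilon$ at $y$. By (F3), the $L^{p,q}$ oscillation of $u$ on it is comparable to $\varepsilon^{1/p}|u(x)-u(y)|$. A \emph{path} of length $M$ from $x$ to $y$ consists of $M$ consecutive edges of weight $1/2$, passing through $M-1$ new points. Paths play the role of the chains of two-point balls in \cite{K}.

An \emph{$\varepsilon$-link} from $x$ to $y$ is an edge of weight $\varepsilon$ together with, if $p_0>0$, a path of length $\lceil\varepsilon^{-1/p_0}\rceil$ with the same ends. If $Y$ contains such a link, then
\begin{equation}\label{link}
|u(x)-u(y)|\lesssim\varepsilon^{-1/\max(p,p_0)}\|u\|_{Y,p,\infty}.
\end{equation}
Conversely, let $p\geq p_0$ and $|u(x)-u(y)|\leq\varepsilon^{-1/p}$. If $u$ is interpolated linearly along the path, then its $L^{p,\infty}$ oscillation is $O(1)$ on every edge of the link.

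\begin{proof}[Proof of Proposition \ref{P1}]
We use two kinds of spaces. The first kind determines $I$ and the second determines $D$.

\emph{Spaces of the first kind.} For $k\in\N$ let $Y_k$ consist of an edge of weight $2^{-k}$ from $x$ to $y$ and a path of length $M_k$ from $x$ to $y$. Here $M_k=\lceil2^{k/p_0}\rceil$ if $p_0\in I$, and $M_k=\lceil k2^{k/p_0}\rceil$ if $0<p_0\notin I$. If $p_0=0$, we omit the path and put $M_k=\infty$. In all cases $2^{-k/p}M_k$ is bounded if $p\in I$ and tends to infinity otherwise.

All the measures are edges, so $\|u\|_{Y_k,p,q}\approx\|u\|_{Y_k,p,\infty}$. Let $p'<p$. If $p\in I$, then $\|u\|_{Y_k,p,\infty}$ is comparable to the largest increment of $u$ along the path, and so is $\|u\|_{Y_k,p',\infty}$. If $p\notin I$, take $u$ linear along the path with $u(y)-u(x)=\min(M_k,2^{k/p'})$. Then $\|u\|_{Y_k,p',\infty}\lesssim1$, whereas $\|u\|_{Y_k,p,\infty}\to\infty$. Thus $L^{p',\infty}$ controls $L^{p,\infty}$ on $\{Y_k\}$ exactly when $p\in I$.

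\emph{Spaces of the second kind.} Take $n,L\in\N$ and rational $\delta,\eta\in(0,1]$, and put $\alpha_k=2^{-k-1}\delta\eta$. The space $Y=Y(n,L,\delta,\eta)$ contains the points $0,1,\dots,n$ and the probability measure $\pi$ which gives mass $\alpha_k$ to $k\in\{1,\dots,n\}$ and the remaining mass to $0$. In addition, $0$ is joined to each $k\in\{1,\dots,n\}$ in two ways: by one $(\alpha_k/\delta)$-link, and by $L$ consecutive $(\alpha_k/\eta)$-links passing through new points. Since $\pi(0)\geq1/2$, the value $u(0)$ is always a median of $u$ with respect to $\pi$.

Let $v(0)=0$ and $v(k)=\alpha_k^{-1/p}$. The rearrangement of $v$ takes the value $\alpha_k^{-1/p}$ on an interval of length $\alpha_k$ contained in $(0,2\alpha_k)$. Hence
\begin{equation}\label{vnorm}
\|v\|_{L^{p,q}(\pi)}\approx n^{1/q}.
\end{equation}

Suppose that $p\leq p_0$ and $\|u\|_{Y,p,\infty}\leq1$. By \eqref{link}, the $L^{p_0,\infty}$ oscillation of $u$ on every edge is $O(1)$, and $|u(k)-u(0)|\lesssim\alpha_k^{-1/p_0}$. Together with \eqref{vnorm} this gives
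\begin{equation}\label{below}
\|u\|_{Y,p_0,\infty}\lesssim\|u\|_{Y,p,\infty},\qquad 0<p\leq p_0 .
\end{equation}

Now let $p\geq p_0$ and $\Delta=\min(\delta^{1/p},L\eta^{1/p})\leq1$. If $\|u\|_{Y,p,\infty}\leq1$, then \eqref{link} yields $|u(k)-u(0)|\lesssim\Delta v(k)$, and so $\|u\|_{Y,p,q}\lesssim1+\Delta n^{1/q}$. On the other hand, extend $u=\Delta v$ linearly, first along the chains of links and then along the paths. This function satisfies $\|u\|_{Y,p,\infty}\lesssim1$ and $\|u\|_{Y,p,q}\gtrsim\Delta n^{1/q}$. Consequently, for $p\geq p_0$, the space $L^{p,\infty}$ controls $L^{p,p/r}$ on a family of spaces of the second kind if and only if the numbers
\[
\Theta_Y(p,r)=n^r\min(\delta,L^p\eta)
\]
are bounded over this family.

\emph{Choice of the parameters.} Write $D$ as an increasing union of compact sets, the $j$-th of which lies in $\{r\leq j\}$. Let $D_j$ be the smallest lower set containing the $j$-th of them. The sets $D_j$ are closed in $\Omega$, increase to $D$, and satisfy $D_j\subset\{r\leq j\}$. We let $\Y$ consist of all spaces of the first kind and of those spaces of the second kind for which
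\begin{equation}\label{keep}
\Theta_Y\leq j^j\text{ on }D_j\quad\text{for every }j\in\N .
\end{equation}
Assertion (i) follows from \eqref{below} and the properties of the spaces $Y_k$. If $(p,r)\in D$, then $L^{p,\infty}$ controls $L^{p,p/r}$ on $\Y$, by \eqref{below} for $p<p_0$ and by \eqref{keep} for $p\geq p_0$.

It remains to consider $(p^*,r^*)\notin D$. Then $p^*\geq p_0$ and $r^*>0$. Given $J\in\N$, we shall find $Y\in\Y$ with $\Theta_Y(p^*,r^*)\geq J/2$. Using the fact that the sets $D_j$ are closed, choose successively
\begin{itemize}
\item $r_1\in(0,r^*)$ with $(p^*,r_1)\notin D_J$,
\item $n$ with $n^{r^*-r_1}\geq J$, and then $\delta$ with $J/2\leq n^{r^*}\delta\leq J$, so that $n^{r_1}\delta\leq1$,
\item $p_1\in(0,p^*)$ with $(p_1,r_1)\notin D_J$ and $(p_1,r^*)\notin D_n$,
\item $L$ and $\eta$ with $L^{p_1}\eta\leq n^{-n}$ and $L^{p^*}\eta\geq1$.
\end{itemize}
Then $\Theta_Y(p^*,r^*)=n^{r^*}\delta\geq J/2$. To verify \eqref{keep}, let $(p,r)\in D_j$. If $j\geq n$, then $\Theta_Y(p,r)\leq n^j\leq j^j$. If $j<n$ and $p\leq p_1$, then $\Theta_Y(p,r)\leq n^{j-n}\leq1$. Finally, let $j<n$ and $p>p_1$. Since $D_n$ is a lower set, we have $r<r^*$. Thus $\Theta_Y(p,r)\leq J$, which suffices for $j\geq J$. For $j<J$ we have $(p,r)\in D_J$, so $r<r_1$ and $\Theta_Y(p,r)\leq1$.
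\end{proof}

\section{Test weights}

We now prove Proposition \ref{P2}. The weight will be equal to $1$ apart from small and very high bumps, grouped in distant clusters. A point of a test space will correspond to a scale, and a function on the test space to the averages of $f$ at these scales. Each measure $\pi_i$ will be encoded by the numbers of bumps of different masses in one group. Heavier bumps placed between them prevent unwanted balls from detecting the group.

\subsection*{Position of the bumps}
We say that a subset of $\R^d$ has \emph{rank} $0$ if it has at most one point. It has rank $k+1$ if, for some $a\in\R^d$, its intersection with each annulus $\{2^j\leq|x-a|<2^{j+1}\}$, $j\in\mathbb{Z}$, has rank $k$.

\begin{lemma}\label{L3}
Let $\nu_1,\dots,\nu_N\in\N$ and $1<R_1,\dots,R_N<H$. There exist a finite set $Z\subset B(0,1/2)$ of rank $2$, disjoint sets $\Lambda_i\subset Z$ with $\nu_i$ elements, and $s\in(0,1/6)$ with the following properties. Call the points of $\bigcup_i\Lambda_i$ \emph{leaves}, the other points of $Z$ \emph{guards}, and the balls $\beta_z=B(z,s)$, $z\in Z$, \emph{bumps}. Then the balls $3\beta_z$ are disjoint, and
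\begin{enumerate}[label=(G\arabic*)]
\item for each $z\in Z$ there is a unit vector $e_z$ such that the half-space $\{x\colon(x-z)\cdot e_z>0\}$ meets no bump other than $\beta_z$,
\item for each $i$ there is a ball $B_i$ of radius $2R_i$ which contains $\beta_z$ for all $z\in\Lambda_i$ and meets no other bump,
\item if a ball of radius $r\leq H$ meets the bumps of two distinct leaves and contains the bump of no guard, then these leaves lie in the same $\Lambda_i$, and $r>R_i$,
\item no sphere meets more than $d+1$ bumps.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following fact. If a closed ball of radius less than $R$ contains two points of a circle of radius $R$, then the shorter open arc between them lies in the interior of the ball. Indeed, the ball meets the circle in an arc which contains no pair of antipodal points, and only the ends of this arc lie on the boundary of the ball.

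Fix a two-dimensional plane and a circle $\Gamma$ in it, of radius $2H$, passing through the origin. Take $b_1,\dots,b_{2N-1}\in\Gamma$ on one side of the origin with $|b_j|=\frac32 2^{-j-2}$. The points $b_j$ with even $j$ are guards. Let $\Gamma_i$ be the circle of radius $2R_i$ in our plane which is internally tangent to $\Gamma$ at $b_{2i-1}$, and let $B_i$ be the open ball with the same center and radius. Replace $b_{2i-1}$ by a \emph{group} of $2\nu_i-1$ points of $\Gamma_i$, lying on one side of $b_{2i-1}$ at distances $\frac32 2^{-k-j}$, $1\leq j\leq2\nu_i-1$, from it. Those with odd $j$ form $\Lambda_i$ and the others are guards. For large $k\in\N$ the resulting set $Z$ has rank $2$ and satisfies the following.
\begin{enumerate}[label=(g\arabic*)]
\item $(z'-z)\cdot e_z<0$ for all $z'\in Z\setminus\{z\}$, where $e_z$ is the outer normal at $z$ to the circle on which $z$ was placed.
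\item $\overline{B_i}$ contains no point of $Z$ outside the $i$-th group.
\item A closed ball has a guard in its interior if it has radius at most $H$ and contains leaves of two different groups, or if it has radius at most $R_i$ and contains two points of $\Lambda_i$.
\end{enumerate}
Within one group, (g1) follows from strict convexity and (g3) from the fact above. The remaining assertions hold for the same reasons, and because $\overline{B_i}\cap\Gamma=\{b_{2i-1}\}$, when each group is collapsed to $b_{2i-1}$. They persist for large $k$, since (g1)--(g3) are stable under small displacements of the points. For (g3) this follows by compactness: a sequence of violating balls would have a subsequence converging to a ball which violates the condition for the limiting configuration. The rank is stable too, since all points lie strictly inside the relevant annuli.

Now keep $e_z$ and $B_i$ fixed and move the points slightly in $\R^d$, so that the leaves of the $i$-th group enter $B_i$ and its guards leave $\overline{B_i}$. These displacements form a nonempty open set. We can therefore also ensure that $\det(1,z_j,|z_j|^2)_{j=1}^{d+2}\neq0$ for all distinct $z_1,\dots,z_{d+2}\in Z$. This is an open condition which prevents the points from lying on one sphere. For small $s$ we obtain (G1), (G2) and (G4), and the same compactness argument gives (G3).
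\end{proof}

\subsection*{The weight}
List the members of $\Y$ as $Y_1,Y_2,\dots$, repeating each of them infinitely often. Fix $n$ and let $\pi_1,\dots,\pi_N$ be the measures of $Y_n$. We suppress the index $n$ when there is no risk of confusion. Choose, in this order, numbers $\tau_y$ $(y\in Y_n)$, $R_i$ $(1\leq i\leq N)$ and $H$ with $1<\tau_y<R_i<H$ so that
\begin{equation}\label{sep}
\text{any two of the numbers }0,\ \log\tau_y,\ \log R_i,\ \log H\text{ differ by at least }n .
\end{equation}
We take $R_i$ so large that the integers $\nu_{i,y}=\lfloor\pi_i(y)R_i^d/\tau_y^d\rfloor$ satisfy
\begin{equation}\label{count}
\tfrac12\pi_i(y)R_i^d\leq\nu_{i,y}\tau_y^d\leq\pi_i(y)R_i^d ,
\end{equation}
and we take $H\geq\sum_{i,y}\nu_{i,y}\tau_y$.

Apply Lemma \ref{L3} with $\nu_i=\sum_y\nu_{i,y}$. Give each leaf $z$ a label $y_z\in Y_n$, using the label $y$ exactly $\nu_{i,y}$ times in $\Lambda_i$. The \emph{size} of a leaf is $\ell_z=\tau_{y_z}$. The guards receive, in any order, the distinct sizes $\ell_z=H,2H,4H,\dots$.

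Let $S_n$ be the sum of all the numbers $H$ and $\ell_z$ from the first $n$ steps. Translate the $n$-th configuration, together with its balls $B_i=B_{n,i}$, by a vector $a_n$, and call the resulting set the \emph{cluster} $Z_n$. We require that $|a_n-a_k|\geq10S_n$ for $k<n$ and that the balls $B(a_n,1)$ lie in distinct dyadic annuli about the origin. Then $Z=\bigcup_nZ_n$ has rank $3$, and
\begin{equation}\label{far}
\text{a ball meeting }B(a_n,1)\text{ and }B(a_k,1),\ k\neq n,\text{ has radius at least }4S_n .
\end{equation}

Fix a smooth function $0\leq\zeta\leq1$ which is supported in $B(0,1)$ and equals $1$ on $B(0,1/2)$. With $s=s_n$ for $z\in Z_n$, define
\[
w(x)=1+\sum_{z\in Z}\zeta\Big(\frac{x-z}{s}\Big)\frac{s^{2d}}{(|x-z|^2+s^4/\ell_z^2)^d},\qquad d\mu=w\,dx .
\]
This is a smooth weight, it equals $1$ outside the bumps, and
\begin{equation}\label{wsize}
w\approx(s/\sigma_z)^{2d}\text{ on }3\beta_z,\qquad\text{where }\sigma_z(x)=\max(|x-z|,s^2/\ell_z).
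\end{equation}
Thus each bump carries a truncated Jacobian of the inversion in $\partial\beta_z$. This choice is suggested by the conformal invariance of $BMO$ \cite{R}, although we shall not use that result.

If a ball $B$ of radius $r$ meets $\beta_z$, we put
\[
h_z=\inf_B\sigma_z\in[s^2/\ell_z,s],\qquad t_z=s^2/h_z\in[s,\ell_z].
\]
Then
\begin{equation}\label{mass}
\mu(B\cap3\beta_z)\lesssim t_z^d,\qquad\text{and}\qquad\mu(B\cap3\beta_z)\approx t_z^d\quad\text{if }r\geq h_z .
\end{equation}
The upper bound follows by summing \eqref{wsize} over the sets $\{2^kh_z\leq\sigma_z<2^{k+1}h_z\}$, $k\geq0$. The lower bound holds because for $r\geq h_z$ the set $B\cap B(z,3h_z)$ contains a ball of radius $h_z$. In particular, $\mu(\beta_z)\approx\ell_z^d$.

\subsection*{Computation of the norms}
Below, $\|f\|_{BMO}$ is the classical norm for Lebesgue measure, $\av{x,t}$ is the Lebesgue average of $f$ over $B(x,t)$, and $\|f\|_{*,F}$ refers to $\R^d_w$. We need two classical results. By the John--Nirenberg inequality \cite{JN} and the usual comparison of averages, there is $\gamma=\gamma(d)>0$ such that, if $\|f\|_{BMO}\leq1$, $t\leq T$ and $|x-x'|\leq2T$, then
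\begin{equation}\label{JN}
\int_{B(x,t)}e^{\gamma|f-\av{x,t}|}\lesssim t^d,\qquad e^{\gamma|\av{x,t}-\av{x',T}|}\lesssim T/t .
\end{equation}
The John--Str\"omberg theorem \cite{J,S} says that $\|f\|_{BMO}\lesssim\lambda$ whenever $f$ is measurable and each cube $Q$ admits a constant $c$ with $|\{x\in Q\colon|f(x)-c|>\lambda\}|\leq|Q|/4$.

We first show that $Z$ is removable for $BMO$. Results of this kind go back to \cite{RR,Jo}; we give a direct proof.

\begin{lemma}\label{L4}
Let $p>0$. If $\inf_c\int_B|f-c|^p\,dx\leq|B|$ for all balls $B$ with $2B\cap Z=\emptyset$, then $\|f\|_{BMO}\lesssim1$.
\end{lemma}

\begin{proof}
Let $K\geq2$ be an integer. The part of a set of rank $k$ which lies in a ball of radius $t$ can be covered by at most $(C\log K)^k$ balls of radius $t/K$. This follows by induction on $k$: the annuli with $2^{j+1}\leq t/K$, together with their center, lie in one such ball, and only $O(\log K)$ of the other annuli meet the given ball.

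Divide a cube $Q$ of side $l$ into $K^d$ equal cubes $P$, indexed by $\{1,\dots,K\}^d$. Let $B_P$ be the ball of radius $2\sqrt d\,l/K$ concentric with $P$. It contains $P$ and its neighbors. Call $P$ \emph{bad} if $2B_P$ meets $Z$. There are $O(\log^3K)$ bad cubes. Call $P$ \emph{clean} if, for each $j\leq d$, its $j$-th index is not the $j$-th index of any bad cube. Fix $K=K(d)$ so large that the clean cubes fill at least $7/8$ of $Q$.

For each $P$ which is not bad choose $c_P$ with $\int_{B_P}|f-c_P|^p\,dx\leq2|B_P|$. For two such neighboring cubes we have $|c_P-c_{P'}|\lesssim1$. Any two clean cubes can be joined by a chain of at most $dK$ neighboring cubes by adjusting the indices one after another. Since $d\geq2$, every cube of this chain shares an index with one of the two ends, so it is not bad. Hence the constants $c_P$ of all clean cubes are within $O(1)$ of a single number $c$. By Chebyshev's inequality, $|\{x\in Q\colon|f(x)-c|>\lambda\}|\leq|Q|/4$ for some $\lambda\lesssim1$, and the John--Str\"omberg theorem applies.
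\end{proof}

For locally integrable $f$ define
\[
\A(f)=\|f\|_{BMO}+\sup_{z\in Z}\,\sup_{s\leq t\leq\ell_z}|\av{z,s^2/t}-\av{z,t}|,
\]
and put $\A(f)=\infty$ for other $f$. We also associate with $f$ the objects
\[
u_n(y)=\av{a_n,\tau_y},\qquad c_{n,i}=\av{a_n,R_i},\qquad v_{n,i}=\sum_{z\in\Lambda_i}\big(u_n(y_z)-c_{n,i}\big)\chi_{\beta_z}.
\]
By \eqref{count} and $\mu(\beta_z)\approx\ell_z^d$,
\begin{equation}\label{dist}
\mu(|v_{n,i}|>\lambda)\approx R_i^d\,\pi_i(|u_n-c_{n,i}|>\lambda),\qquad\lambda>0 .
\end{equation}
The next lemma is the heart of the proof. It shows that the functions $v_{n,i}$ are the only obstacle to exponential integrability.

\begin{lemma}\label{L5}
Let $\A(f)\leq1$. For every ball $B=B(x_0,r)$ there are a constant $c$ and a function $v$ such that
\begin{equation}\label{dec}
\int_Be^{\gamma|f-c-v|}\,d\mu\lesssim\mu(B),
\end{equation}
where either $v=0$, or $v=v_{n,i}$ for some $n,i$ with $R_i<r$. For $B=B_{n,i}$ one can take $v=v_{n,i}$ and $c=c_{n,i}$.
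\end{lemma}

\begin{proof}
If $B$ meets no bump, use \eqref{JN}. Suppose that $B$ meets $\beta_z$, and split $B\cap3\beta_z$ as in the proof of \eqref{mass}. By \eqref{JN} and $|\av{z,h_z}-\av{z,t_z}|\leq1$,
\begin{equation}\label{bump}
\int_{B\cap3\beta_z}e^{\gamma|f-\av{z,t_z}|}\,d\mu\lesssim\sum_{k\geq0}\Big(\frac{s}{2^kh_z}\Big)^{2d}(2^kh_z)^d\,2^k\lesssim t_z^d .
\end{equation}
If $r\leq s$, then $B\subset3\beta_z$ and \eqref{dec} holds with $v=0$. For $r\geq h_z$ this follows from \eqref{mass} and \eqref{bump}. For $r<h_z$ it follows from \eqref{JN}, because $w$ is then comparable to a constant on $B$.

We may thus assume that $r$ exceeds the radius of each bump met by $B$. Let $W$ be the set of centers of these bumps, and put
\[
T=\max\big(r,\max_{z\in W}t_z\big),\qquad c=\av{x_0,T}.
\]
By \eqref{mass} and $w\geq1$ we have $\mu(B)\gtrsim T^d$. By \eqref{JN}, the integral of $e^{\gamma|f-c|}$ over the part of $B$ outside the bumps is $\lesssim r^d\cdot T/r\leq T^d$. For $z\in W$ we have $|z-x_0|\leq2T$, so \eqref{JN} and \eqref{bump} give
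\begin{equation}\label{one}
\int_{B\cap\beta_z}e^{\gamma|f-c|}\,d\mu\lesssim t_z^d\cdot T/t_z\leq T^{d-1}t_z .
\end{equation}
Hence \eqref{dec} holds with $v=0$ whenever $\sum_{z\in W}t_z\lesssim T$. This is so if $W$ meets two clusters: if $Z_n$ is the last cluster it meets, then $\sum_{z\in W}t_z\leq S_n\leq r$ by \eqref{far}.

Assume now that $W\subset Z_n$. By (G4), at most $d+1$ bumps meet $B$ without being contained in it. For the guards whose bumps are contained in $B$, the numbers $t_z=\ell_z\leq T$ are distinct terms of the sequence $H,2H,4H,\dots$. Thus the guards contribute at most $(d+3)T$ to $\sum_{z\in W}t_z$. The leaves contribute at most $T$ if $T\geq H$, by the choice of $H$, and also if $W$ contains at most one leaf.

In the remaining case $T<H$ and $W$ contains at least two leaves. Then $r<H$, and $B$ contains the bump of no guard. By (G3), all leaves in $W$ belong to one set $\Lambda_i$, and $r>R_i$. Take $v=v_{n,i}$. Outside the bumps of the leaves we have $v=0$, and that part of the integral in \eqref{dec} has already been bounded by $O(T^d)$. On $\beta_z$, $z\in\Lambda_i$, we have
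\[
f-c-v=\big(f-u_n(y_z)\big)+(c_{n,i}-c).
\]
Since $|z-a_n|<1<\ell_z$ and $|a_n-x_0|\leq r+1\leq2T$, estimate \eqref{JN} gives $|u_n(y_z)-\av{z,\ell_z}|\lesssim1$ and $e^{\gamma|c_{n,i}-c|}\lesssim T/R_i$. Applying \eqref{bump} to the ball $\beta_z$ itself, and then \eqref{count}, we obtain
\[
\sum_{z\in\Lambda_i}\int_{\beta_z}e^{\gamma|f-c-v|}\,d\mu\lesssim\frac{T}{R_i}\sum_{z\in\Lambda_i}\ell_z^d\leq TR_i^{d-1}\leq T^d .
\]
This proves \eqref{dec}. For $B=B_{n,i}$ we have $W=\Lambda_i$, by (G2) and \eqref{far}, and $T=r=2R_i$. So the last computation applies, and $|c-c_{n,i}|\lesssim1$.
\end{proof}

\begin{lemma}\label{L6}
For every admissible $F$ and every measurable $f$,
\[
\|f\|_{*,F}\approx\A(f)+\sup_{n,i}\|u_n-c_{n,i}\|_{F(\pi_i)} .
\]
\end{lemma}

\begin{proof}
Suppose that the right-hand side is at most $1$, and apply Lemma \ref{L5} to a ball $B$. By \eqref{dec}, the rearrangement of $f-c-v$ with respect to $\mu_B$ is $O(\log(e/t))$, so $\|f-c-v\|_{F(\mu_B)}\lesssim1$. If $v=v_{n,i}$, then $\mu(B)\gtrsim R_i^d$, and \eqref{dist} with (F1) gives $\|v\|_{F(\mu_B)}\lesssim1$. Hence $\|f\|_{*,F}\lesssim1$.

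Conversely, let $\|f\|_{*,F}\leq1$, and for each ball $B$ choose $c_B$ with $\|f-c_B\|_{F(\mu_B)}\leq2$. If $2B\cap Z=\emptyset$, then $w$ is comparable to a constant on $B$. Indeed, if such a ball meets $\beta_z$, then its radius is at most $s$, it lies in $3\beta_z$, and $\sigma_z$ varies on it by a factor of at most $3$. Thus (F2) and Lemma \ref{L4} give $\|f\|_{BMO}\lesssim1$.

Next, if a ball $B'=B(x,t)$ is contained in $B$, then
\begin{equation}\label{obs}
|B'|\inf_{B'}w\gtrsim\mu(B)\quad\Longrightarrow\quad|\av{x,t}-c_B|\lesssim1 .
\end{equation}
Indeed, normalized Lebesgue measure on $B'$ is then dominated by a constant multiple of $\mu_B$. By (F1) and (F3), both $c_B$ and $\av{x,t}$ are within $O(1)$ of a Lebesgue median of $f$ on $B'$.

Take $z\in Z$ and $s\leq t\leq\ell_z$, put $h=s^2/t\leq t$, and consider
\[
B=B(z+(h+t)e_z,t),\qquad B'=B(z+2he_z,h)\subset B .
\]
By (G1) and \eqref{far}, $B$ meets no bump other than $\beta_z$. It lies at distance $h$ from $z$, so $\mu(B)\lesssim t^d$ by \eqref{mass}. By \eqref{wsize} we have $|B'|\inf_{B'}w\gtrsim h^d(s/h)^{2d}=t^d$. Therefore \eqref{obs} applies both to $B'$ and to $B$ itself, and the Lebesgue averages of $f$ over these two balls differ by $O(1)$. By \eqref{JN} they are within $O(1)$ of $\av{z,h}$ and $\av{z,t}$, respectively. This proves that $\A(f)\lesssim1$.

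Finally, let $B=B_{n,i}$. By (G2), \eqref{far} and \eqref{count} we have $\mu(B)\approx|B|\approx R_i^d$. Hence $|c_B-c_{n,i}|\lesssim1$ by \eqref{obs} and \eqref{JN}, and so $\|f-c_{n,i}\|_{F(\mu_B)}\lesssim1$. Lemma \ref{L5}, applied to a constant multiple of $f$, gives $\|f-c_{n,i}-v_{n,i}\|_{F(\mu_B)}\lesssim1$. Thus $\|v_{n,i}\|_{F(\mu_B)}\lesssim1$. Since $v_{n,i}$ vanishes outside $B$, \eqref{dist} and (F1) yield $\|u_n-c_{n,i}\|_{F(\pi_i)}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Suppose that $F$ controls $G$ on $\Y$ with a constant $C\geq1$, and let $\|f\|_{*,F}\leq1$. By Lemma \ref{L6} we have $\A(f)\lesssim1$ and $\|u_n-c_{n,i}\|_{F(\pi_i)}\lesssim1$ for all $n,i$. Hence $\|u_n\|_{Y_n,G}\lesssim C$. By (F3), $c_{n,i}$ is within $O(1)$ of a median of $u_n$ with respect to $\pi_i$, and therefore $\|u_n-c_{n,i}\|_{G(\pi_i)}\lesssim C$. Lemma \ref{L6} now shows that $f\in BMO_G(\R^d_w)$.

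Conversely, suppose that the inclusion holds. By Lemma \ref{L2} we have $\|\cdot\|_{*,G}\leq C\|\cdot\|_{*,F}$ for some $C\geq1$. Let $Y\in\Y$ and $\|u\|_{Y,F}\leq1$, and let $m_i$ be a median of $u$ with respect to $\pi_i$. Choose $n\geq2\max|u|$ with $Y_n=Y$. By \eqref{sep} there is a $1$-Lipschitz function $\phi\colon\R\to\R$, vanishing outside $(0,\log H)$, with $\phi(\log\tau_y)=u(y)$ and $\phi(\log R_i)=m_i$. Define
\[
f(x)=\phi(\log|x-a_n|)+\sum_{z\in Z_n}\phi\Big(\log\frac{s^2}{|x-z|}\Big).
\]
The first term vanishes on $B(a_n,1)$, and the term indexed by $z$ vanishes outside $B(z,s^2)$. Hence $f$ is Lipschitz with $|\nabla f(x)|\leq2/\operatorname{dist}(x,Z)$ almost everywhere, and Lemma \ref{L4} gives $\|f\|_{BMO}\lesssim1$. We claim that
\begin{align}
\av{z,h}&=\phi(\log(s^2/h))+O(1),&&z\in Z_n,\ 0<h\leq s,\label{av1}\\
\av{x_1,t}&=\phi(\log t)+O(1),&&x_1\in B(a_n,1),\ t\geq s.\label{av2}
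\end{align}
On $B(z,h)$ we have $|f(x)-\phi(\log(s^2/h))|\leq\log(h/|x-z|)$, which gives \eqref{av1}. For \eqref{av2}, note that the first term of $f$ differs from $\phi(\log|x-x_1|)$ by at most $\log2$, because $\phi$ vanishes on $(-\infty,0]$. Its average is therefore $\phi(\log t)+O(1)$. Each of the other terms has $L^1$ norm $O(s^{2d})$. There are at most $s^{-d}$ of them, since the bumps are disjoint and lie in $B(a_n,1)$. Together they contribute $O(s^d/t^d)=O(1)$.

The averages attached to the other clusters vanish, because $f=0$ outside $B(a_n,H)$ and $|a_n-a_k|\geq10\max(S_n,S_k)$ for $k\neq n$. Thus \eqref{av1} and \eqref{av2} give
\[
\A(f)\lesssim1,\qquad u_n=u+O(1),\qquad c_{n,i}=m_i+O(1).
\]
By (F3) and Lemma \ref{L6} we have $\|f\|_{*,F}\lesssim1$, and so $\|f\|_{*,G}\lesssim C$. Using Lemma \ref{L6} once more, we get $\|u\|_{Y,G}\lesssim C$, uniformly in $Y$ and $u$.
\end{proof}

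\section{Some related constructions}

We close with two further applications of Proposition \ref{P2}. The first one uses Dickson's lemma \cite{D}: every subset of $\{0,1,2,\dots\}^k$ has finitely many minimal elements in the coordinatewise order.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mathcal P=\{A_1,\dots,A_k\}$ be a finite measurable partition of $X$, and let $\Pi$ be the set of probability vectors $(\mu_B(A_j))_{j\leq k}$, where $B$ runs over all balls. Split $\Pi$ into finitely many classes according to the support. In each class apply Dickson's lemma to the vectors $(\lfloor-\log_2\pi(j)\rfloor)_j$, with $j$ in the support. We obtain a finite set $\Pi'\subset\Pi$ such that every $\pi\in\Pi$ satisfies $\pi\leq2\pi'$ for some $\pi'\in\Pi'$.

Replace each $\pi'\in\Pi'$ by a rational probability vector lying between $\pi'/2$ and $2\pi'$. These vectors define a test space $Y_{\mathcal P}$ on $\{1,\dots,k\}$. By (F1),
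\[
\|u\|_{Y_{\mathcal P},F}\approx\Big\|\sum_{j}u(j)\chi_{A_j}\Big\|_{*,F}
\]
for every r.i.\ space $F$, where the right-hand side is computed in $\X$ and the constants depend only on $F$. By Lemma \ref{L2}, $BMO_F(\X)\subset BMO_G(\X)$ if and only if $F$ controls $G$ on the family of all $Y_{\mathcal P}$. This family is countable, since all its measures are rational, so Proposition \ref{P2} applies.
\end{proof}

The John--Nirenberg inequality is the statement $BMO^1\subset BMO_{\exp L}$. We call an r.i.\ space $E$ the \emph{optimal target} of $\X$ if, for all r.i.\ spaces $G$, the inclusion $BMO^1(\X)\subset BMO_G(\X)$ is equivalent to $E\subset G$. Recall that inclusions between r.i.\ spaces are automatically continuous.

\begin{theorem}\label{T3}
Let $d\geq2$. For every r.i.\ space $E$ there is a smooth weight $w$ such that, for all admissible $F$ and $G$,
\begin{equation}\label{last}
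BMO_F(\R^d_w)\subset BMO_G(\R^d_w)\iff E\cap F\subset G .
\end{equation}
Moreover, $E$ is the optimal target of $\R^d_w$ for some smooth weight $w$ if and only if $\exp L\subset E\subset L^1$.
\end{theorem}

\begin{proof}
Put $\iota(j)=j$. Let $\Y$ consist of all test spaces formed by a path $0,1,\dots,k$ and one further rational probability measure $\pi$ on $\{0,\dots,k\}$ with $\pi(0)\geq1/2$ and $\|\iota\|_{E(\pi)}\leq1$. By Proposition \ref{P2}, to get \eqref{last} it suffices to show that $F$ controls $G$ on $\Y$ if and only if $E\cap F\subset G$.

If $\|u\|_{Y,F}\leq1$, then $u$ has increments $O(1)$ along the path, so $|u-u(0)|\lesssim\iota$. Also, $u(0)$ is a median of $u$ with respect to $\pi$. Hence $u-u(0)$ has norm $O(1)$ in both $E(\pi)$ and $F(\pi)$. Thus $E\cap F\subset G$ implies that $F$ controls $G$.

Conversely, suppose that $F$ controls $G$, and let $h=h^*$ satisfy $\|h\|_E\leq1$ and $\|h\|_F\leq1$. The function $\lfloor h\rfloor\chi_{(0,1/2)}$ is almost everywhere the increasing limit of nonnegative integer-valued step functions $h_j$ with rational jump points. The distribution $\pi$ of $h_j$ defines a space $Y\in\Y$ with $\|\iota\|_{Y,F}\lesssim1$. By (F3), the norms $\|h_j\|_G=\|\iota\|_{G(\pi)}$ are bounded. Since $h\leq\lfloor h\rfloor\chi_{(0,1/2)}+1+h(1/2)$, the Fatou property gives $h\in G$. This proves \eqref{last}.

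For the last statement, observe that $f(x)=\log^+(1/|x|)$ belongs to $BMO^1(\R^d_w)$ for every smooth weight $w$. Indeed, $w$ is comparable to $1$ on $B(0,3)$, which takes care of balls of radius at most $1$, while for larger balls we have $f\in L^1(\mu)$ and $\mu(B)\geq|B(0,1)|$. Testing $f$ on the unit ball, we see that $BMO^1(\R^d_w)\subset BMO_G(\R^d_w)$ forces $G$ to be admissible. As $G=L^1$ is always allowed, an optimal target lies between $\exp L$ and $L^1$. Conversely, let $\exp L\subset E\subset L^1$ and take $w$ as in \eqref{last}. For admissible $G$ the required equivalence is \eqref{last} with $F=L^1$, and for all other $G$ both of its sides are false.
\end{proof}

For example, for each $0<\alpha<1$ there is a smooth weight on $\R^2$ for which the John--Nirenberg inequality over discs holds with the decay $\exp(-c\lambda^\alpha)$, and with no larger power of $\lambda$.

\end{document}
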